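\documentclass[12pt,leqno,twoside]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ass}{Assumption}[section]

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\KK{{\mathcal K}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\title[A short proof of universal edge fluctuations]
{A short proof of universal edge fluctuations for discrete interlaced particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a uniformly random discrete Gelfand-Tsetlin pattern whose top row is
deterministic and has a limiting density. Duse and Metcalfe proved that, near
every typical edge point, its correlation kernel converges to the extended
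Airy kernel. Their argument needs different contours of descent and ascent in
each of twelve cases.

We give a short and self-contained proof in which one construction serves for
all cases. Four paths leave the critical point, and the real part of the
steepest descent function alternates in sign from one to the next. The maximum
principle carries each path to the real line, and planarity then determines
where it ends. The resulting contours do not depend on the size of the system.
The remaining term of the kernel is, up to a factor tending to one, a binomial
or negative binomial probability. One of the three original assumptions turns
out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the model, the result, and the proof}

For each $r \in \{1,\ldots,n\}$, place $r$ particles at integer positions
$y_1^{(r)} > \cdots > y_r^{(r)}$ on row $r$, in such a way that
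\begin{equation*}
y_j^{(r+1)} \ge y_j^{(r)} > y_{j+1}^{(r+1)}
\qquad (1 \le j \le r < n).
\end{equation*}
Such a configuration is called a discrete {\em Gelfand-Tsetlin pattern} of
depth $n$. We prescribe the top row, $y^{(n)} = x^{(n)}$, and choose uniformly
among the patterns with that top row. This is the same as choosing a uniform
lozenge tiling of a trapezoid with prescribed dents along one side.

Suppose that the empirical measure of $\frac1n x^{(n)}$ converges. The rescaled
pattern then has a liquid region, whose boundary contains a smooth curve called
the edge. Duse and Metcalfe, \cite{DM18}, proved the following, which we state
precisely in section \ref{secResults}:
\begin{thm}
Near a typical edge point, centre at the finite $n$ analogue of that point, and
use the scales $n^{-\frac13}$ along the edge and $n^{-\frac23}$ across it. Then
the correlation kernel of the particles, or of the holes, converges to the
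extended Airy kernel.
\end{thm}

The kernel is a double contour integral, and the local analysis at the critical
point is routine. The difficulty is to complete the local contours to global
ones when almost nothing is known about the top row. In \cite{DM18} this is
done by locating all roots of the derivatives of the steepest descent
functions, both for finite $n$ and in the limit. The paths of steepest descent
of these functions are then traced and spliced together. There are twelve
cases, each with its own residue calculation.

We avoid all of this. The real part, $h$, of the limiting steepest descent
function is the logarithmic potential of a signed measure. If the point at
infinity is counted as a negative mass, this measure has the signs $+,-,+,-$ on
four consecutive arcs of $\R \cup \{\infty\}$. At the critical point, four
sectors of alternating sign of $h$ meet the upper half plane. By the maximum
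principle, each sector is joined to an arc of the appropriate sign. Paths on
which $h$ has opposite signs cannot cross, so there is exactly one path to each
arc. This is lemma \ref{lemPaths}, which is proved in section \ref{secCont}.
Section \ref{secFns} contains the local expansions, and section \ref{secSD}
contains the residue calculation and the passage to the limit.

We end this overview with earlier work. The kernel was found independently by
Petrov, \cite{Pet14}, and by Duse and Metcalfe, \cite{DM15}. Petrov proved the
Airy limit when the top row consists of finitely many densely packed blocks.
For general top rows, the bulk was treated by Gorin, \cite{Gor17}, and the edge
in \cite{DM18}; we know of no other proof of the edge result in that
generality. Aggarwal and Huang, \cite{AH}, obtained the Airy line ensemble for
a large class of polygons by comparison with the hexagon. Their setting does
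not cover general limiting densities on the top row.

The closest work in method is that of Hachem, Hardy and Najim, \cite{HHN16}, on
correlated Wishart matrices. The idea of obtaining contours non-constructively,
from the maximum principle for subharmonic functions, is theirs. What we add is
the simultaneous use of all four sectors, with a cyclic counting argument. This
fixes the end-points, the winding numbers and the orientations in every case at
once. The scaling, the finite $n$ edge and the conjugation of the kernel are
taken from \cite{DM18}. The elementary calculations in section \ref{secFns},
and the use of finite differences in lemma \ref{lemKernel}, are condensed forms
of calculations there. We prove all of them, and use no lemma of that paper.

\subsection{The determinantal structure}

We write $x_j := x_j^{(n)}$. Given two sites $(u_n,r_n)$ and $(v_n,s_n)$ in
$\Z \times \{1,\ldots,n-1\}$, put
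\begin{equation*}
k := v_n - u_n, \qquad d := s_n - r_n, \qquad
B_n := \frac{(n-s_n)!}{(n-r_n)!} \, n^d,
\end{equation*}
and define the sets
\begin{gather*}
P_n := \tfrac1n \{x_1,\ldots,x_n\}, \\
U_n := \tfrac1n \{u_n+r_n-n+1,\ldots,u_n-1\}, \qquad
V_n := \tfrac1n \{v_n+s_n-n,\ldots,v_n\}.
\end{gather*}
The same letters denote the monic polynomials with these sets of zeros. The
particles form a determinantal process, \cite{DM15,Pet14}. When $u_n+r_n-n$ and
$v_n+s_n-n$ are at least $x_n$, its kernel is
\begin{align}
\label{eqK}
K_n((u_n,r_n),(v_n,s_n))
&= - 1_{(k \ge 0, \, d \ge 1)} \binom{k+d-1}{d-1} \\
\nonumber
&\quad + \Big(1-\frac{r_n}n\Big) B_n
\sum_{\substack{x \in P_n \\ x \ge u_n/n}} \; \sum_{y \in V_n}
\frac{U_n(x)}{V_n'(y)} \prod_{x' \in P_n \setminus \{x\}} \frac{y-x'}{x-x'}.
\end{align}
This is the formula of \cite{DM15}, with each linear factor divided by $n$.

\subsection{The asymptotic assumptions and the edge}

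Let $\lambda$ denote Lebesgue measure. We make two assumptions throughout.
\begin{ass}
\label{assWeak}
The measures $\frac1n \sum_{x \in P_n} \delta_x$ converge weakly to a compactly
supported probability measure $\mu \le \lambda$.
\end{ass}
\begin{ass}
\label{assIsol}
In the Hausdorff distance, $P_n \to \supp(\mu)$ and
$\frac1n \Z \setminus P_n \to \supp(\lambda-\mu)$.
\end{ass}

For a point $(\chi,\eta)$ with $0 < \eta < 1$, put
\begin{equation*}
\xi := \chi+\eta-1, \qquad
\sigma := \mu - \lambda|_{[\xi,\chi]}, \qquad
f'(w) := \int \frac{\sigma[dx]}{w-x}.
\end{equation*}
The measure $\sigma$ has total mass $\eta$, and its density is at most $1$ in
absolute value. It is non-positive on $[\xi,\chi]$ and non-negative elsewhere.

\begin{definition}
\label{defTyp}
Suppose that $\inf \supp(\mu) < \xi < \chi < \sup \supp(\mu)$. Then
$(\chi,\eta)$ is a typical edge point if there is a real $t$, outside
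$\supp(\sigma) \cup \{\xi,\chi\}$, with $f'(t) = f''(t) = 0$ and
$f'''(t) \neq 0$.
\end{definition}
These are the typical edge points of \cite{DM18}. The definition there allows
equality in the constraints on $\eta$, $\xi$ and $\chi$, but it is shown in
\cite{DM15} that equality does not occur. The cases $t > \chi$,
$\xi < t < \chi$ and $t < \xi$ are written in those papers as $t \in R_\mu^+$,
$t \in R_{\lambda-\mu}$ and $t \in R_\mu^-$ respectively.

We fix such a point, and such a $t$, and define real numbers
\begin{equation*}
a := t-\xi, \quad c := t-\chi, \quad \ell := a - c = 1-\eta, \quad
\tau := \sgn(ac), \quad q := (2/f'''(t))^{\frac13}.
\end{equation*}
Thus $\tau = -1$ exactly when $\xi < t < \chi$. Let
$C(w) := \int \frac{\mu[dx]}{w-x}$. For non-real $w$ we have
$e^{f'(w)} = e^{C(w)} (w-\chi)/(w-\xi)$. Hence $e^C$ and $C'$ extend
analytically to $t$, and the equations $f'(t) = f''(t) = 0$ become
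\begin{equation}
\label{eqEdge}
e^{C(t)} = \frac{a}{c}, \qquad C'(t) = \frac1a - \frac1c = -\frac{\ell}{ac}.
\end{equation}

\subsection{The scaling and statement of main results}
\label{secResults}

Assumption \ref{assWeak} gives no rate of convergence, so the centring must
depend on $n$. Fix $\epsilon > 0$, and let $D$ be the set of real points at
distance at least $\epsilon$ from $\supp(\lambda-\mu)$. This is a finite union
of compact intervals contained in $\supp(\mu)$. When $\tau = -1$, we take
$\epsilon$ so small that $t$ is an interior point of $D$. Define
\begin{equation*}
\mu_n := \frac1n \sum_{x \in P_n \setminus D} \delta_x + \lambda|_D,
\qquad C_n(w) := \int \frac{\mu_n[dx]}{w-x}.
\end{equation*}
The functions $e^{C_n}$ and $C_n'$ extend analytically to $t$ (see lemma
\ref{lemRoots}). With $E_n := e^{C_n(t)}$, the finite $n$ edge point and its
tangent and normal vectors are
\begin{gather}
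\label{eqEdgen}
\chi_n := t + \frac{E_n-1}{E_n C_n'(t)}, \qquad
\eta_n := 1 + \frac{(E_n-1)^2}{E_n C_n'(t)}, \\
\nonumber
\mathbf{x}_n := (1,E_n-1), \qquad \mathbf{y}_n := (E_n-1,-1).
\end{gather}
Define $\xi_n, a_n, c_n, \ell_n$ from $(\chi_n,\eta_n)$ as $\xi,a,c,\ell$ were
defined from $(\chi,\eta)$. The scaling constants are
\begin{equation*}
m := \frac{2ac^2}{q^2 \ell}, \qquad
p := -\frac{ac^2}{q(c^2+\ell^2)}, \qquad
\beta := \frac{|q| \ell}{|ac|} = 2^{\frac13} |f'''(t)|^{-\frac13} |C'(t)|.
\end{equation*}
We fix $(u,r), (v,s) \in \R^2$, and consider lattice sites which satisfy
\begin{equation}
\label{eqScale}
\begin{aligned}
(u_n,r_n) &= n(\chi_n,\eta_n) + n^{\frac23} m (u+o(1)) \, \mathbf{x}_n
+ n^{\frac13} p (r+o(1)) \, \mathbf{y}_n, \\
(v_n,s_n) &= n(\chi_n,\eta_n) + n^{\frac23} m (v+o(1)) \, \mathbf{x}_n
+ n^{\frac13} p (s+o(1)) \, \mathbf{y}_n.
\end{aligned}
\end{equation}
Equation (\ref{eqK}) applies to these sites for large $n$, since
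$\xi > \inf \supp(\mu)$.

Next we conjugate the kernel. Give a site $(x,y)$ the coordinates
\begin{equation}
\label{eqXY}
X := x - n\chi_n, \qquad Y := x + y - n - n\xi_n.
\end{equation}
With $\psi_n(z) := z^2/(2n) + z^3/(6n^2)$, put
\begin{equation*}
G_n(x,y) := c_n^{-x} a_n^{x+y}
\exp \big( c_n \psi_n(X/c_n) - a_n \psi_n(Y/a_n) \big),
\qquad A_n := \frac{G_n(v_n,s_n)}{G_n(u_n,r_n)}.
\end{equation*}
Transposition and conjugation do not change correlation functions, so
\begin{equation*}
\KK_n := \KK_n((v_n,s_n),(u_n,r_n))
:= \frac{K_n((u_n,r_n),(v_n,s_n))}{A_n B_n}
\end{equation*}
is a kernel for the same process.

Finally, let $L_\theta$ be the contour made of the rays from
$\infty e^{-i\theta}$ to $0$ and from $0$ to $\infty e^{i\theta}$. The extended
Airy kernel of \cite{PS02}, in the form used in \cite{DM18}, is
$K_{\rm Ai} := \widetilde{K}_{\rm Ai} - \Phi$, where
\begin{align}
\label{eqAi}
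\widetilde{K}_{\rm Ai}((v,s),(u,r))
&:= \frac1{(2\pi i)^2} \int_{L_{\pi/3}} d\omega \int_{L_{2\pi/3}} d\zeta \;
\frac1{\omega-\zeta} \,
\frac{\exp(s\omega + v\omega^2 + \frac13 \omega^3)}
{\exp(r\zeta + u\zeta^2 + \frac13 \zeta^3)}, \\
\nonumber
\Phi((v,s),(u,r))
&:= \frac{1_{(v>u)}}{2\sqrt{\pi(v-u)}} \exp \bigg( -\frac{(s-r)^2}{4(v-u)} \bigg).
\end{align}

The following three theorems assume only assumptions \ref{assWeak} and
\ref{assIsol}, definition \ref{defTyp}, and equation (\ref{eqScale}).

\begin{thm}
\label{thmLimit}
Suppose that $(u,r) \neq (v,s)$, or that $r_n = s_n$ for all large $n$. Then
\begin{align*}
n^{\frac13} \beta^{-1} \KK_n &\to K_{\rm Ai}((v,s),(u,r))
&&\text{when } \tau = 1, \\
n^{\frac13} \beta^{-1} \big( 1_{((u_n,r_n) = (v_n,s_n))} - \KK_n \big)
&\to K_{\rm Ai}((v,s),(u,r))
&&\text{when } \tau = -1.
\end{align*}
\end{thm}

This follows at once from the next theorem, which has no restriction on the
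sites. Note for the deduction that $r_n = s_n$ for all large $n$ forces
$u = v$, so that $\Phi$ vanishes.

\begin{thm}
\label{thmMain}
Define $\alpha_n := N_n/(|A_n| B_n)$, where
\begin{equation*}
N_n := \begin{dcases}
1_{(k \ge 0, \, d \ge 1)} \tbinom{k+d-1}{k} & \text{when } t > \chi, \\
1_{(0 \le k \le -d)} \tbinom{-d}{k} & \text{when } \xi < t < \chi, \\
1_{(1 \le d \le -k)} \tbinom{-k-1}{d-1} & \text{when } t < \xi.
\end{dcases}
\end{equation*}
Then
\begin{equation}
\label{eqMain1}
\tau \KK_n = -\alpha_n
+ n^{-\frac13} \beta \, \widetilde{K}_{\rm Ai}((v,s),(u,r)) + o(n^{-\frac13}).
\end{equation}
Moreover $\alpha_n = O(1)$, and $\alpha_n = 1_{(\tau = -1, \, u_n = v_n)}$
whenever $r_n = s_n$. If $(u,r) \neq (v,s)$, then
\begin{equation}
\label{eqMain2}
\alpha_n = n^{-\frac13} \beta \, \Phi((v,s),(u,r)) + o(n^{-\frac13}).
\end{equation}
\end{thm}

\begin{thm}
\label{thmUniform}
Let $((u,r),(v,s))$ range over a compact set, on which the $o(1)$ terms of
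equation (\ref{eqScale}) tend to zero uniformly. Then equation (\ref{eqMain1})
holds uniformly. If the set avoids the diagonal $(u,r) = (v,s)$, then equation
(\ref{eqMain2}) and theorem \ref{thmLimit} also hold uniformly.
\end{thm}

\begin{rem}
These are theorems 1.2--1.4 of \cite{DM18}, with the names of the two sites
interchanged. They compare with the original statements as follows.
\begin{enumerate}
\item
A third assumption (assumption 2.1 of \cite{DM18}) is imposed there in four of
the twelve cases. We do not need it.
\item
The sites there are defined using finite $n$ versions of $m$ and $p$, and an
error $O(1)$. Those versions converge to $m$ and $p$ by lemma \ref{lemRoots},
so such sites satisfy equation (\ref{eqScale}). For them, with fixed
parameters, the indicator in theorem \ref{thmLimit} eventually equals the
indicator $1_{(u_n=v_n)}$ used there.
\item
Uniformity is asserted there on all compact sets. For equation (\ref{eqMain2})
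the diagonal has to be avoided, since $\Phi$ is unbounded near it while
$\alpha_n$ is bounded.
\end{enumerate}
As in \cite{DM18}, the results concern the kernel, and we do not address
convergence of Fredholm determinants.
\end{rem}

\subsection{Notation}

Statements involving $n$ are asserted for all sufficiently large $n$. The letter
$M$ denotes a positive constant which is independent of $n$, and which may
increase from line to line. The open upper half plane is $\HH$, and
$B(t,\delta)$ is an open disc. For $j \ge 0$ and any $x$, we write
$\binom{x}{j} := x(x-1) \cdots (x-j+1)/j!$. Products follow the convention
$\prod_{j=1}^{-N} z_j := \prod_{j=1-N}^{0} z_j^{-1}$ for $N \ge 0$. The
coordinates (\ref{eqXY}) of $(u_n,r_n)$ and $(v_n,s_n)$ are $(X_1,Y_1)$ and
$(X_2,Y_2)$ respectively. Thus $k = X_2-X_1$ and $k+d = Y_2-Y_1$.

\section{The steepest descent functions}
\label{secFns}

\subsection{The double root for finite $n$}

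Fix $\delta_0 > 0$ so small that $I := [t-3\delta_0,t+3\delta_0]$ is disjoint
from $\supp(\mu) \cup [\xi,\chi]$ when $\tau = 1$, and is contained in
$D \cap (\xi,\chi)$ when $\tau = -1$. Assumption \ref{assIsol} has three
consequences: the sets $P_n$ are uniformly bounded,
$D \cap \frac1n\Z \subset P_n$, and $P_n \cap I = \emptyset$ when $\tau = 1$.
In particular $\mu_n \to \mu$ weakly. For any sequences $\xi' \to \xi$ and
$\chi' \to \chi$, the measures $\mu_n - \lambda|_{[\xi',\chi']}$ vanish on $I$
and converge weakly to $\sigma$. Therefore
\begin{equation}
\label{eqg}
g_n(w;\xi',\chi') := \int \frac{(\mu_n - \lambda|_{[\xi',\chi']})[dx]}{w-x}
\to f'(w) \quad \text{uniformly in } B(t,2\delta_0).
\end{equation}

\begin{lem}
\label{lemRoots}
The functions $e^{C_n}$ and $C_n'$ extend analytically to $t$. We have
$(\chi_n,\eta_n) \to (\chi,\eta)$ and $E_n = a_n/c_n$. The function
$g_n := g_n(\,\cdot\,;\xi_n,\chi_n)$ satisfies $g_n(t) = g_n'(t) = 0$ and
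$g_n''(t) \to f'''(t)$.
\end{lem}

\begin{proof}
For non-real $w$,
\begin{equation*}
\exp g_n(w;\xi',\chi') = e^{C_n(w)} \, \frac{w-\chi'}{w-\xi'}.
\end{equation*}
Take $(\xi',\chi') = (\xi,\chi)$. This gives the extensions, and equation
(\ref{eqg}) gives $E_n \to e^{C(t)}$ and $C_n'(t) \to C'(t)$. Equation
(\ref{eqEdgen}) is the solution of the system $E_n = a_n/c_n$,
$C_n'(t) = 1/a_n - 1/c_n$. Comparison with equation (\ref{eqEdge}) shows that
$(\chi_n,\eta_n) \to (\chi,\eta)$.

Now take $(\xi',\chi') = (\xi_n,\chi_n)$. The same system gives
$e^{g_n(t)} = 1$ and $g_n'(t) = 0$. Since $g_n(t)$ is real, it is zero. The
last claim follows from equation (\ref{eqg}).
\end{proof}

\subsection{The rates of convergence}

We first rewrite the scaling. The linear map
$(x,y) \mapsto (x/c_n,(x+y)/a_n)$ sends $\mathbf{x}_n$ to $(1/c_n,1/c_n)$. It
sends $\mathbf{y}_n$ to a vector whose second coordinate minus its first is
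$-|\mathbf{y}_n|^2/a_n$. Since $p|\mathbf{y}_n|^2 \to -a/q$, equation
(\ref{eqScale}) gives
\begin{equation}
\label{eqScale2}
\frac{X_2}{c_n} = n^{\frac23} \frac{2ac}{q^2\ell} (v+o(1)), \qquad
\frac{Y_2}{a_n} - \frac{X_2}{c_n} = n^{\frac13} \frac{s+o(1)}{q},
\end{equation}
and the same for $(X_1,Y_1)$ with $(u,r)$ in place of $(v,s)$.

Define the rational functions
\begin{equation*}
W_n := P_n/V_n, \qquad Z_n := U_n/P_n.
\end{equation*}
The sets $P_n$, $U_n$ and $V_n$ all have the same intersection with $I$, so
$W_n$ and $Z_n$ have no zeros or poles there. In $B(t,2\delta_0)$ we can thus
define analytic functions, vanishing at $t$, by
\begin{equation*}
f_n(w) := \frac1n \log \frac{W_n(w)}{W_n(t)}, \qquad
\tilde{f}_n(z) := -\frac1n \log \frac{Z_n(z)}{Z_n(t)}.
\end{equation*}

\begin{lem}
\label{lemTaylor}
Uniformly for $|q n^{-\frac13} \omega| \le \delta_0$,
\begin{equation*}
n f_n(t + q n^{-\frac13} \omega)
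= (s+o(1)) \omega + (v+o(1)) \omega^2 + (\tfrac13+o(1)) \omega^3
+ O(n^{-\frac13} |\omega|^4).
\end{equation*}
The same holds for $\tilde{f}_n$, with $(u,r)$ in place of $(v,s)$.
\end{lem}

\begin{proof}
We have
\begin{equation*}
f_n'(w) = \frac1n \sum_{x \in P_n \setminus I} \frac1{w-x}
- \frac1n \sum_{x \in V_n \setminus I} \frac1{w-x}.
\end{equation*}
The second sum, and the part of the first sum lying in $D$, are Riemann sums
over finitely many intervals. Replacing them by integrals gives, uniformly in
$B(t,2\delta_0)$,
\begin{align*}
f_n'(w) &= g_n(w; \xi_n + Y_2/n, \chi_n + X_2/n) + O(n^{-1}) \\
&= g_n(w) + \log \Big( 1 - \frac{X_2}{n(w-\chi_n)} \Big)
- \log \Big( 1 - \frac{Y_2}{n(w-\xi_n)} \Big) + O(n^{-1}).
\end{align*}
By Cauchy's estimates this may be differentiated in the closed disc of radius
$\delta_0$. So $f_n^{(4)}$ is bounded there, and $f_n'''(t) \to f'''(t) = 2/q^3$.
Since $X_2, Y_2 = O(n^{\frac23})$, lemma \ref{lemRoots} and equation
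(\ref{eqScale2}) give
\begin{align*}
f_n'(t) &= \frac{1+o(1)}n \Big( \frac{Y_2}{a_n} - \frac{X_2}{c_n} \Big) + O(n^{-1})
= n^{-\frac23} \, \frac{s+o(1)}q, \\
f_n''(t) &= \frac1n \Big( \frac{X_2}{c_n^2} - \frac{Y_2}{a_n^2} \Big) + O(n^{-\frac23})
= n^{-\frac13} \, \frac{2v+o(1)}{q^2}.
\end{align*}
The first line uses the mean value theorem, and the second uses
$1/c - 1/a = \ell/(ac)$. Taylor's theorem now gives the result. The proof for
$\tilde{f}_n$ is identical, with $U_n$ in place of $V_n$.
\end{proof}

\subsection{The conjugation factor}

Put $\rho_n := c_n/a_n$, so that $1-\rho_n = \ell_n/a_n$.

\begin{lem}
\label{lemConj}
We have
\begin{equation*}
W_n(t) Z_n(t) = \frac{A_n}{ac} (1+o(1)), \qquad
A_n B_n = \rho_n^{-k} (1-\rho_n)^{-d} (1+o(1)).
\end{equation*}
\end{lem}

\begin{proof}
Let $b$ be one of $a_n, c_n, \ell_n$. For $x = O(n^{\frac23})$,
\begin{equation*}
\log \Big( 1 - \frac{x}{nb} \Big)
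= b \, \psi_n \Big( \frac{x-1}b \Big) - b \, \psi_n \Big( \frac{x}b \Big) + O(n^{-1}).
\end{equation*}
Summing, we find for any integer $N = O(n^{\frac23})$ that
\begin{equation}
\label{eqProd}
\prod_{j=1}^N \Big( b - \frac{x+j}n \Big)
= b^N \exp \Big( b \, \psi_n \Big( \frac{x}b \Big)
- b \, \psi_n \Big( \frac{x+N}b \Big) + o(1) \Big).
\end{equation}
Cancelling the common factors of $U_n$ and $V_n$ gives
\begin{equation*}
W_n(t) Z_n(t) = \frac{1+o(1)}{ac} \,
\prod_{j=1}^{k+d} \Big( a_n - \frac{Y_1+j}n \Big)
\prod_{j=1}^{k} \Big( c_n - \frac{X_1+j}n \Big)^{-1}.
\end{equation*}
The first claim now follows from equation (\ref{eqProd}). Similarly
\begin{equation*}
B_n^{-1} = (1+o(1)) \prod_{j=1}^d \Big( \ell_n - \frac{Y_1-X_1+j}n \Big).
\end{equation*}
Hence $A_n B_n = \rho_n^{-k} (1-\rho_n)^{-d} \exp(\Psi_2 - \Psi_1 + o(1))$, where
\begin{equation*}
\Psi_j := c_n \psi_n \Big( \frac{X_j}{c_n} \Big)
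- a_n \psi_n \Big( \frac{Y_j}{a_n} \Big)
+ \ell_n \psi_n \Big( \frac{Y_j-X_j}{\ell_n} \Big).
\end{equation*}
This expression would vanish if $\psi_n$ were affine, because
$c_n - a_n + \ell_n = 0$. By equation (\ref{eqScale2}), its three arguments are
$O(n^{\frac23})$ and differ by $O(n^{\frac13})$. In that range
$\psi_n'' = O(n^{-1})$. Therefore $\Psi_j = O(n^{-\frac13})$.
\end{proof}

\section{Steepest descent analysis}
\label{secSD}

\subsection{The contours of descent and ascent}

For $w \in \C$, define
\begin{equation*}
h(w) := \int \log \Big| \frac{w-x}{t-x} \Big| \, \sigma[dx].
\end{equation*}
Since $\sigma$ has a bounded density, $h$ is continuous on all of $\C$. Also
$h(\bar{w}) = h(w)$, and $h(w) = \eta \log|w| + O(1)$ at infinity. Near $t$,
\begin{equation}
\label{eqhLocal}
h(w) = \tfrac13 \operatorname{Re} \Big( \frac{w-t}q \Big)^3 + O(|w-t|^4).
\end{equation}
Fix $R > 0$ such that $\supp(\mu) \subset (-R,R)$, and such that $h(w) > 0$ for
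$|w| \ge R$. Put
\begin{equation*}
(\theta_1,\theta_2,\theta_3,\theta_4)
:= \big( \tfrac{\pi}{12}, \tfrac{\pi}3, \tfrac{2\pi}3, \tfrac{11\pi}{12} \big).
\end{equation*}
The numbers $\cos 3\theta_j$ have the signs $+,-,+,-$, and absolute value at
least $2^{-\frac12}$. The next lemma, illustrated in figure \ref{figPaths}, is
proved in section \ref{secCont}.

\begin{lem}
\label{lemPaths}
There are real points $e_1 < \xi < e_2 < \chi < e_3 < e_4 = R$, and polygonal
paths $\kappa_j$ from $t$ to $e_j$, with the following properties:
\begin{enumerate}
\item
Apart from its two ends, $\kappa_j$ lies in $\HH$.
\item
$(-1)^j h > 0$ on $\kappa_j$, except at its starting point $t$.
\item
For some $j_0$, the path $\kappa_{j_0+j}$ leaves $t$ in the direction $\theta_j$
for each $j$. Here the indices of the paths are read modulo $4$.
\end{enumerate}
\end{lem}

\begin{figure}[t]
\centering
\begin{tikzpicture}
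\draw [dotted] (-.3,0) -- (11.7,0);
\draw (8,0) -- (9,1.732) -- (8,2.4) -- (1.5,2.4) -- (.5,0);
\draw [dashed] (8,0) -- (7.2,1.386) -- (4,1.386) -- (3.5,0);
\draw (8,0) -- (6.5,.4) -- (6.3,0);
\draw [dashed] (8,0) -- (9.5,.4) -- (10.8,.4) -- (11,0);
\draw (2,-.1) -- (2,.1);
\draw (5,-.1) -- (5,.1);
\fill (8,0) circle (.05);
\draw (.5,-.35) node {$e_1$} (2,-.35) node {$\xi$} (3.5,-.35) node {$e_2$}
(5,-.35) node {$\chi$} (6.3,-.35) node {$e_3$} (8,-.35) node {$t$}
(11,-.35) node {$e_4$};
\draw (4.5,2.65) node {$\kappa_1$} (5.5,1.62) node {$\kappa_2$}
(6.6,.65) node {$\kappa_3$} (10.1,.65) node {$\kappa_4$};
\end{tikzpicture}
\caption{The paths of lemma \ref{lemPaths} when $t > \chi$ and $q > 0$. We have
$h < 0$ on the solid paths, and $h > 0$ on the dashed paths.}
\label{figPaths}
\end{figure}

Let $\Lambda_j$ be the closed contour which runs along $\kappa_j$ and returns to
$t$ along the reflection of $\kappa_j$ in $\R$. Our two contours are
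\begin{equation*}
\gamma := \Lambda_1 - \Lambda_3, \qquad \Gamma := \Lambda_2 - \Lambda_4.
\end{equation*}
Away from $t$ we have $h < 0$ on $\gamma$ and $h > 0$ on $\Gamma$, so they meet
only at $t$. They arrive there along distinct rays, and hence
\begin{equation}
\label{eqSep}
|w-z| \ge M^{-1} (|w-t| + |z-t|) \qquad (w \in \gamma, \; z \in \Gamma).
\end{equation}

\begin{lem}
\label{lemFar}
For each small $\delta > 0$ there is an $M$ such that
\begin{equation*}
\Big| \frac{W_n(w)}{W_n(t)} \Big| \le e^{-n/M}
\text{ on } \gamma \setminus B(t,\delta), \qquad
\Big| \frac{Z_n(z)}{Z_n(t)} \Big| \le e^{-n/M}
\text{ on } \Gamma \setminus B(t,\delta).
\end{equation*}
\end{lem}

\begin{proof}
The measures
$\sigma_n := \frac1n \sum_{x \in P_n} \delta_x - \frac1n \sum_{x \in V_n} \delta_x$
converge weakly to $\sigma$. They have uniformly bounded supports and total
variations, and they vanish on $I$. Thus
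$\frac1n \log |W_n(t)| \to \int \log |t-x| \, \sigma[dx]$.

The compact set $\gamma \setminus B(t,\delta)$ meets $\R$ only at $e_1$ and
$e_3$. So, for small $\delta' > 0$, it stays at distance at least $\delta'$ from
$V_n$, which carries the negative part of $\sigma_n$. Uniformly on this set,
\begin{align*}
\frac1n \log |W_n(w)|
&\le \int \log \max(|w-x|,\delta') \, \sigma_n[dx] \\
&\le \int \log |w-x| \, \sigma[dx] + 2\delta' + o(1).
\end{align*}
Indeed, the truncated integrands form an equicontinuous family, and removing
the truncation costs at most
$\int_{-\delta'}^{\delta'} \log(\delta'/|x|) \, dx = 2\delta'$. The maximum of
$h$ on the set is negative, so the first bound follows by taking $\delta'$
small.

For $Z_n$, the corresponding measures converge to $-\sigma$, and their negative
parts are carried by $P_n \setminus U_n$. The set
$\Gamma \setminus B(t,\delta)$ meets $\R$ only at $e_2 \in (\xi,\chi)$ and at
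$R$, so it stays away from $P_n \setminus U_n$. The same argument applies.
\end{proof}

\subsection{The contour integral expression}

Define
\begin{equation*}
J_n := \frac1{(2\pi i)^2} \int_\gamma dw \int_\Gamma dz \; \frac{W_n(w) Z_n(z)}{w-z}.
\end{equation*}
The integral converges absolutely by equation (\ref{eqSep}).

\begin{lem}
\label{lemKernel}
We have $\KK_n = (1 - r_n/n) J_n/A_n - \tau \alpha_n$.
\end{lem}

\begin{proof}
For real $x \notin \{t,e_j\}$, the argument of $w-x$ changes along $\kappa_j$ by
$\pi (1_{(x>e_j)} - 1_{(x>t)})$. So $\Lambda_j$ has winding number
$1_{(x>e_j)} - 1_{(x>t)}$ about $x$. About real points not on them, $\gamma$ and
$\Gamma$ therefore have winding numbers $1_{(e_1<x<e_3)}$ and $1_{(e_2<x<e_4)}$.
For $j \in \{1,3\}$, the set $\Lambda_j \setminus \{t\}$ is connected, avoids
$\Gamma$, and contains $e_j$. Thus $\Gamma$ has winding number $0$ about the
points of $\Lambda_1 \setminus \{t\}$, and $1$ about those of
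$\Lambda_3 \setminus \{t\}$.

The poles of $Z_n$ are the points of $P_n \setminus U_n$, and $\Gamma$ winds
about exactly those with $x \ge u_n/n$. For $w \in \gamma$ outside
$P_n \cup \{t\}$, we get
\begin{equation*}
\frac1{2\pi i} \int_\Gamma \frac{Z_n(z)}{w-z} \, dz
= \sum_{\substack{x \in P_n \\ x \ge u_n/n}} \frac{U_n(x)}{P_n'(x)} \, \frac1{w-x}
- 1_{(w \in \Lambda_3)} Z_n(w).
\end{equation*}
Multiply by $W_n(w)/(2\pi i)$ and integrate over $\gamma$. For each $x$ in the
sum, the poles of $W_n(w)/(w-x)$ lie in $V_n \setminus I$, where $\gamma$ has
winding number $1$. So the first term gives the double sum of equation
(\ref{eqK}). The second term gives
\begin{equation*}
\frac1{2\pi i} \int_{\Lambda_3} \frac{U_n(w)}{V_n(w)} \, dw
= - \sum_{y > t} \Res_{y} \frac{U_n}{V_n},
\end{equation*}
since all poles lie to the left of $e_3$. Consequently
\begin{equation}
\label{eqKJ}
K_n((u_n,r_n),(v_n,s_n)) = \Big( 1-\frac{r_n}n \Big) B_n J_n + S_n
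- 1_{(k \ge 0, \, d \ge 1)} \binom{k+d-1}{d-1},
\end{equation}
where $S_n$ is the sum, over the poles $y > t$, of the residues of
$(1-r_n/n) B_n U_n/V_n$.

These poles form a block near $\xi$ and a block $\frac1n \{u_n,\ldots,v_n\}$
near $\chi$, either of which may be empty. We claim that
\begin{equation}
\label{eqSn}
S_n = \begin{dcases}
0 & \text{when } t > \chi, \\
1_{(k \ge 0)} \tbinom{k+d-1}{k} & \text{when } \xi < t < \chi, \\
1_{(d \ge 1)} \tbinom{k+d-1}{d-1} & \text{when } t < \xi.
\end{dcases}
\end{equation}
The first case is clear. In the other two we undo the scaling by $n$, which
turns the prefactor into $(n-s_n)!/(n-r_n-1)!$. With $\Delta$ the forward
difference operator, we use
\begin{equation*}
\sum_{l=y}^{y+N} \frac{F(l)}{\prod_{j=y, \, j \neq l}^{y+N} (l-j)}
= \frac{\Delta^N F(y)}{N!}.
\end{equation*}
For the block near $\chi$, with $k \ge 0$, take $y = u_n$, $N = k$, and
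\begin{equation*}
F(l) = \frac{(l-u_n-r_n+n-1)!}{(l-v_n-s_n+n)!}.
\end{equation*}
Since $\Delta \frac{(l+j)!}{(l+j')!} = (j-j') \frac{(l+j)!}{(l+j'+1)!}$, we have
$\Delta^k F(u_n)/k! = \binom{k+d-1}{k} \frac{(n-r_n-1)!}{(n-s_n)!}$. For the sum
over all poles, take $y = v_n+s_n-n$, $N = n-s_n$, and
\begin{equation*}
F(l) = (n-r_n-1)! \binom{l-u_n-r_n+n-1}{n-r_n-1}.
\end{equation*}
Pascal's rule gives
$\Delta^N F(y) = 1_{(d \ge 1)} (n-r_n-1)! \binom{k+d-1}{d-1}$. This proves
equation (\ref{eqSn}).

Now use $\binom{x}{j} = (-1)^j \binom{j-x-1}{j}$. In the three cases, the last
two terms of equation (\ref{eqKJ}) add up to $-N_n$, $(-1)^k N_n$ and
$(-1)^{d-1} N_n$. The sign of $A_n$ is that of $c^{-k} a^{k+d}$, which is $1$,
$(-1)^k$ and $(-1)^d$ respectively. So the two terms always add up to
$-\tau \sgn(A_n) N_n$. Division by $A_n B_n$ completes the proof.
\end{proof}

\subsection{Proof of theorems \ref{thmMain} and \ref{thmUniform}}

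We treat the two terms of lemma \ref{lemKernel} in turn.

\begin{lem}
\label{lemJ}
We have
$n^{\frac13} J_n / (W_n(t) Z_n(t)) \to |q| \, \widetilde{K}_{\rm Ai}((v,s),(u,r))$.
\end{lem}

\begin{proof}
Substitute $w = t + qn^{-\frac13} \omega$ and $z = t + qn^{-\frac13} \zeta$. Take
$\delta \le \delta_0$ so small that the contours consist of rays inside
$B(t,\delta)$. By equation (\ref{eqhLocal}) and lemma \ref{lemPaths}, we have
$\operatorname{Re} \omega^3 \le -2^{-\frac12} |\omega|^3$ and
$\operatorname{Re} \zeta^3 \ge 2^{-\frac12} |\zeta|^3$ on these rays. In
$B(t,\delta)$, the last term in lemma \ref{lemTaylor} is $O(\delta |\omega|^3)$.
After reducing $\delta$, that lemma gives
\begin{equation*}
\Big| \frac{W_n(w)}{W_n(t)} \Big| \le M e^{-|\omega|^3/5}, \qquad
\Big| \frac{Z_n(z)}{Z_n(t)} \Big| \le M e^{-|\zeta|^3/5}
\end{equation*}
on the rays. Together with lemma \ref{lemFar} and equation (\ref{eqSep}), this
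shows that the part of $J_n/(W_n(t)Z_n(t))$ in which $w$ or $z$ lies outside
$B(t,\delta)$ is exponentially small.

In the remaining part, the integrand in $(\omega,\zeta)$ is bounded by the
integrable function $M e^{-(|\omega|^3+|\zeta|^3)/5}/(|\omega|+|\zeta|)$. By
lemma \ref{lemTaylor}, it converges pointwise to the integrand of equation
(\ref{eqAi}). The required limit is thus $q/(2\pi i)^2$ times the integral of
that integrand over
\begin{equation*}
\omega \in \pm (L_{\pi/3} - L_{11\pi/12}), \qquad
\zeta \in \pm (L_{2\pi/3} - L_{\pi/12}).
\end{equation*}
The product of these two signs is $\sgn(q)$. To see this, use parts (2) and (3)
of lemma \ref{lemPaths}. If $q > 0$, the paths in the directions
$(\frac\pi3,\frac{2\pi}3)$ are $(\kappa_1,\kappa_2)$ or $(\kappa_3,\kappa_4)$,
so the signs agree. If $q < 0$, they are $(\kappa_2,\kappa_3)$ or
$(\kappa_4,\kappa_1)$. The substitution then maps each $L_\theta$ to
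$L_{\pi-\theta}$ with its orientation reversed, so the signs are opposite.

Finally, the $\zeta$ integral over $L_{\pi/12}$ vanishes by Cauchy's theorem.
Indeed, the integrand decays in the sector $|\arg \zeta| \le \frac\pi{12}$, and
the pole $\omega \neq 0$ lies outside that sector. The $\omega$ integral over
$L_{11\pi/12}$ vanishes for the same reason. What remains is equation
(\ref{eqAi}).
\end{proof}

The second term is handled by the classical Fourier proof of the local limit
theorem.

\begin{lem}
\label{lemAlpha}
The assertions about $\alpha_n$ in theorem \ref{thmMain} hold.
\end{lem}

\begin{proof}
If $\tau d < 0$, then $N_n = 0$. If $d = 0$, then
$N_n = 1_{(\tau=-1, \, k=0)}$, and $A_n = B_n = 1$ when also $k = 0$. This gives
the value of $\alpha_n$ when $r_n = s_n$.

By lemma \ref{lemConj}, $\alpha_n = (1+o(1)) \Pi_n$, where
$\Pi_n := N_n |\rho_n|^k |1-\rho_n|^d$. When $\tau d > 0$, the binomial series
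shows that $\Pi_n$ is the coefficient of $e^{ik\theta}$ in
\begin{equation*}
\Big( \frac{1-\rho_n}{1-\rho_n e^{i\theta}} \Big)^d.
\end{equation*}
This is the characteristic function of a sum of $|d|$ independent and
identically distributed variables. They are geometric on $\{0,1,\ldots\}$ when
$t > \chi$, Bernoulli when $\xi < t < \chi$, and geometric on
$\{-1,-2,\ldots\}$ when $t < \xi$. In these cases $0 < \rho_n < 1$,
$\rho_n < 0$ and $\rho_n > 1$ respectively. In particular $\Pi_n \le 1$, and so
$\alpha_n = O(1)$.

The sum has mean $d c_n/\ell_n$ and variance $d a_n c_n/\ell_n^2$. Put
\begin{equation*}
y_n := k - \frac{d c_n}{\ell_n}
= \frac{a_n c_n}{\ell_n} \Big( \frac{X_2-X_1}{c_n} - \frac{Y_2-Y_1}{a_n} \Big).
\end{equation*}
Whatever the sign of $d$, equation (\ref{eqScale2}) gives
\begin{equation}
\label{eqMoments}
\frac{d a_n c_n}{\ell_n^2} = \frac{2 n^{\frac23}}{\beta^2} (v-u+o(1)), \qquad
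y_n = -\sgn(\tau q) \, \frac{n^{\frac13}}{\beta} (s-r+o(1)).
\end{equation}
Let $\varphi_n$ be the characteristic function of one centred summand. When
$\tau d > 0$,
\begin{equation*}
\Pi_n = \frac1{2\pi} \int_{-\pi}^\pi \varphi_n(\theta)^{|d|} e^{-i y_n \theta} \, d\theta.
\end{equation*}
The limit of $\rho_n$ is neither $0$ nor $1$, so the summands have bounded third
moments. Also
$|1-\rho_n e^{i\theta}|^2 = (1-\rho_n)^2 + 4\rho_n \sin^2 \frac\theta2$. Hence,
on $[-\pi,\pi]$,
\begin{gather*}
|\varphi_n(\theta)| \le e^{-\theta^2/M}, \qquad
|\varphi_n'(\theta)| \le M|\theta|, \qquad
|\varphi_n''(\theta)| \le M, \\
\varphi_n(\theta) = 1 - \frac{|a_n c_n|}{2\ell_n^2} \, \theta^2 + O(|\theta|^3).
\end{gather*}

We now prove equation (\ref{eqMain2}). If $v < u$, then $\tau d < 0$ by equation
(\ref{eqMoments}), so $\alpha_n = 0$. If $v > u$, substitute
$\theta = \beta n^{-\frac13} x$. Dominated convergence gives
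\begin{equation*}
n^{\frac13} \beta^{-1} \Pi_n
\to \frac1{2\pi} \int_\R e^{-(v-u)x^2} \cos((s-r)x) \, dx
= \Phi((v,s),(u,r)).
\end{equation*}
If $v = u$ and $s \neq r$, then $d = o(n^{\frac23})$ and
$|y_n| \ge n^{\frac13}/M$. When $d = 0$ we have $k = y_n \neq 0$, so only those
$n$ with $\tau d > 0$ need be considered. Integrate by parts twice. The boundary
terms cancel because the integrand is $2\pi$-periodic, and we obtain
\begin{equation*}
\Pi_n \le \frac{M}{y_n^2} \int_\R (|d| + d^2 \theta^2) \, e^{-|d|\theta^2/M} \, d\theta
= O \big( |d|^{\frac12} y_n^{-2} \big) = o(n^{-\frac13}).
\end{equation*}
This is equation (\ref{eqMain2}), since $\Phi$ vanishes when $v = u$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmMain}]
Note that $1 - r_n/n \to \ell$. Lemmas \ref{lemKernel}, \ref{lemJ} and
\ref{lemConj} therefore give
\begin{equation*}
\KK_n = n^{-\frac13} \, \frac{\ell |q|}{ac}
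\big( \widetilde{K}_{\rm Ai}((v,s),(u,r)) + o(1) \big) - \tau \alpha_n.
\end{equation*}
Since $\ell|q|/(ac) = \tau\beta$, this is equation (\ref{eqMain1}). The remaining
assertions are lemma \ref{lemAlpha}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmUniform}]
If uniformity failed, it would fail along a subsequence of $n$, with parameters
which depend on $n$ and converge. The corresponding sites satisfy equation
(\ref{eqScale}) with the limiting parameters, and theorem \ref{thmMain} applies
along subsequences. This gives a contradiction, because $\widetilde{K}_{\rm Ai}$
is continuous, and $\Phi$ is continuous off the diagonal.
\end{proof}

\section{Existence of the contours of descent and ascent}
\label{secCont}

It remains to prove lemma \ref{lemPaths}. Consider the four sets
\begin{equation*}
I_1 := (-R,\xi), \qquad I_2 := (\xi,\chi), \qquad
I_3 := (\chi,R), \qquad I_4 := \{R\}.
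\end{equation*}
They are disjoint arcs of the circle $\R \cup \{\infty\}$, listed in cyclic
order.

\begin{proof}[Proof of lemma \ref{lemPaths}]
Let $\Omega$ be a connected component of the open set $\{h \neq 0\}$, so that
$h = 0$ on $\partial\Omega$. We first show:
\begin{enumerate}
\item[(i)]
If $h < 0$ in $\Omega$, then $\Omega$ meets $I_1 \cup I_3$.
\item[(ii)]
If $h > 0$ in $\Omega$, then $\Omega$ meets $I_2 \cup I_4$.
\end{enumerate}

For (i), note that $\Omega \subset B(0,R)$. If $\Omega$ avoided $I_1 \cup I_3$,
then $\sigma \le 0$ in $\Omega$, and $h$ would be superharmonic there. The
minimum principle would give $h \ge 0$ in $\Omega$, which is false. For (ii), if
$\Omega$ is unbounded, then it contains the connected set $\{|w| \ge R\}$, and
hence the point $R$. If $\Omega$ is bounded and avoids $I_2$, then
$\sigma \ge 0$ in $\Omega$, and $h$ is subharmonic there. The maximum principle
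gives $h \le 0$ in $\Omega$, which is again false.

Next we construct the paths. By equation (\ref{eqhLocal}), $h$ has the sign
$(-1)^{j-1} \sgn(q)$ on a short segment leaving $t$ in the direction $\theta_j$,
apart from $t$ itself. By (i) and (ii), we can continue this segment, within its
component, by a polygonal path ending at a real point $e_j'$. This point lies in
$I_1 \cup I_3$ if the sign is negative, and in $I_2 \cup I_4$ if it is positive.

Reflect into $\HH$ those parts of the continuation which lie below $\R$; this
does not change the values of $h$. Then translate the continuation slightly
upwards, and reconnect its two ends by vertical segments. Since $h$ is
continuous, its sign is preserved. We obtain paths $\kappa_j'$ from $t$ to
$e_j'$ which lie in $\HH$ apart from their ends. Away from $t$, the sign of $h$
is constant on each path, and alternates with $j$.

Finally we locate the end-points. The continuations are compact and avoid $t$.
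So, for small $\delta$, the paths meet the closed disc of radius $\delta$ about
$t$ only in their initial segments. Removing this disc from $\HH$ leaves a
Jordan domain on the Riemann sphere. In its closure, $\kappa_j'$ and
$\kappa_{j+1}'$ are disjoint, as $h$ has opposite signs on them. Two disjoint
paths in a closed Jordan domain cannot join interlacing pairs of boundary
points. Therefore, travelling to the right from $t$, through $\infty$ and back
to $t$, we meet $e_1', e_2', e_3', e_4'$ in this order.

These four points lie alternately in $I_1 \cup I_3$ and in $I_2 \cup I_4$. Each
of the steps $e_1' \to e_2' \to e_3' \to e_4' \to e_1'$ thus moves forward by at
least one of the four arcs. Together the steps make exactly one turn of the
circle, so each moves forward by exactly one arc. Hence there is a $j_0$ with
$e_j' \in I_{j_0+j}$ for all $j$, with indices read modulo $4$. The paths
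$\kappa_{j_0+j} := \kappa_j'$ have all the required properties.
\end{proof}

\end{document}
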